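\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\li}{\operatorname{li}}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\LL}{\mathcal{L}}
\renewcommand{\theta}{\vartheta}

\begin{document}

\title[Estimates over primes in subexponential time]{Best possible estimates of functions over primes\\ in subexponential time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An explicit estimate for $\psi(x)$, $\theta(x)$ or $\pi(x)$ must be checked at every point of a long range $[2,X]$, and the best published method for this takes time about $X^{1/2}$. We give a deterministic algorithm which, in time $X^{o(1)}$, approximates the normalised error terms uniformly on $[2,X]$ to within any fixed fraction of their largest absolute value. No hypothesis on the zeros of $\zeta$ is needed. Under the Riemann Hypothesis the time is $\exp(O(\ln X/\sqrt{\ln\ln X}))$. The same bound then holds for the sums and products of Mertens, for approximating the best constant in $|\theta(x)-x|\leqs\eta x/\ln^kx$ $(x\geqs X)$, and for deciding the conjectures of Legendre, Oppermann and Andrica up to $X$. The proof combines a recent theorem on tensor contraction with a subdivision of the range guided by second moments.
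\end{abstract}

\maketitle

\section{Introduction}

Explicit forms of the prime number theorem are proved in two parts. For large $x$, one uses the zeros of $\zeta$ to estimate the functions of \textsc{Chebyshev}
$$\theta(x)=\sum_{p\leqs x}\ln p,\qquad \psi(x)=\sum_{p^\alpha\leqs x}\ln p .$$
All smaller $x$ are left to a computation. This is the plan of \textsc{Rosser} \& \textsc{Schoenfeld} \cite{RS} and of \textsc{Dusart} \cite{Dusart}, who obtains inequalities
\begin{equation}\label{eq:eta}
|\theta(x)-x|\leqs\eta_k\frac{x}{\ln^kx}\qquad\mbox{for }x\geqs x_0
\end{equation}
and derives from them estimates for $\pi(x)$ and for sums and products over primes. Later work includes \cite{BKLNW,FJ}.

Under the Riemann Hypothesis (RH), the first part is supplied by the bound of \textsc{Schoenfeld} \cite{Schoenfeld}:
\begin{equation}\label{eq:Sch}
|\theta(x)-x|\leqs\frac1{8\pi}\sqrt x\,\ln^2x\qquad\mbox{for }x\geqs599 .
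\end{equation}
A proof of RH was announced by \textsc{Alp\"oge} in November 2026 (see \cite[\S5.4]{Survey}); we say explicitly where RH is used. But RH does not remove the second part. The error usually has size $\sqrt x$, so \eqref{eq:Sch} does not give the best constant in \eqref{eq:eta}. Nor does it give the sign of $\pi(x)-\li(x)$, or a prime between two consecutive squares. To settle such questions up to $X$, one has to control every $x\leqs X$.

The tables of \cite{Dusart} reach $8\cdot10^{11}$, and extending them by a sieve costs $X^{1+o(1)}$ operations. \textsc{B\"uthe} \cite{Buthe} lowered the cost of a whole range to $X^{1/2+o(1)}$ under RH, and reached $10^{19}$. \textsc{Sorenson} \& \textsc{Webster} \cite{SW} test the intervals between squares one at a time, so their cost is also at least $X^{1/2}$. For a long time, $X^{1/2+o(1)}$ was the cost of even one exact value of $\pi$ (\textsc{Lagarias} \& \textsc{Odlyzko} \cite{LO}). This changed in 2026 with the subexponential counting algorithms of Anthropic and OpenAI. Using them, \textsc{Ni} computed $\pi(X)$ in time $X^{o(1)}$, and \textsc{Tulsyan} and \textsc{Ye} counted prime tuples; see \cite[\S2]{Ye}. These results evaluate a single sum. Passing from single values to a range by monotonicity, with accuracy $\sqrt X$, still takes about $X^{1/2}$ values.

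We show that the whole range costs $X^{o(1)}$ as well. Write $\ln_2x=\ln\ln x$ and
$$\LL(X)=\exp\left(\frac{\ln X}{\sqrt{\ln_2X}}\right)\qquad(X\geqs16).$$
The normalised error terms are
$$E_1(x)=\frac{\psi(x)-x}{\sqrt x},\qquad E_2(x)=\frac{\theta(x)-x}{\sqrt x},\qquad E_3(x)=\frac{\pi(x)-\li(x)}{\sqrt x/\ln x}.$$
An \emph{$\eps$-table} of a function on $[2,X]$ is a step function, with finitely many rational break points and rational values, which differs from it by at most $\eps$ at every real $x\in[2,X]$. Such a table gives the supremum and infimum on every subinterval to within $\eps$. For integers $X\geqs16$ and $K\geqs1$ we prove the following results.

\begin{itemize}
\item \emph{Without RH.} Let $i\in\{1,2,3\}$ and $S=\sup_{[2,X]}|E_i|$. An $(S/K)$-table of $E_i$ on $[2,X]$ can be computed in time $K^{O(1)}X^{o(1)}$ (Theorem~\ref{th:main}).
\item \emph{Under RH.} A $(1/K)$-table can be computed in time $(K\LL(X))^{O(1)}$. This also holds for the error terms in the three formulas of \textsc{Mertens} (Theorem~\ref{th:RH}).
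\item \emph{Under RH.} The best constant in \eqref{eq:eta} can be computed with relative error at most $1/K$ in time $(K\LL(x_0))^{O(1)}$ (Theorem~\ref{th:eta}).
\item \emph{Under RH.} All pairs of consecutive primes $p<p'$ with $p\leqs X$ and $p'-p\geqs\sqrt p/K$ can be listed in time $(K\LL(X))^{O(1)}$ (Theorem~\ref{th:gaps}).
\end{itemize}
All algorithms are deterministic, and time is counted in bit operations.

A counting algorithm gives moments rather than maxima, and a moment of fixed order determines a maximum only up to a power of $X$. We therefore take second moments of the \emph{increments} of $\psi(x)-x$. A weighted sum of these moments over an interval bounds the oscillation on that interval. The zeros of $\zeta$ show that this sum can be large on only a few disjoint intervals, so repeated bisection stops after a few steps.

Several ideas used here are known in other settings. The mean square bound goes back to \textsc{Selberg} \cite{Selberg}, and the dyadic chaining to \textsc{Rademacher} and \textsc{Menshov}. Subdivision according to a superadditive energy is the method of \textsc{Birman} \& \textsc{Solomyak} \cite{BS}. Searching a tree by sums of squares is the method of \textsc{Goldreich} \& \textsc{Levin} \cite{GL} and \textsc{Kushilevitz} \& \textsc{Mansour} \cite{KM}. Our one recent input is the contraction theorem quoted as Theorem~\ref{th:contraction}, which we do not reprove.

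The results concern computation only. They do not lower the order of the error term in \eqref{eq:Sch} or prove the conjecture of \textsc{Legendre}. The constants in the contraction theorem are large, and we claim no new numerical range.

Throughout, $R(x)=\psi(x)-x$, and $\Theta\in[\frac12,1]$ is the supremum of the real parts of the nontrivial zeros $\rho$ of $\zeta$. We shall use the inequalities
\begin{equation}\label{eq:L}
\LL(XY)\leqs Y\LL(X),\qquad \LL(X^c)\leqs\LL(X)^c\qquad(Y\geqs1,\ c\geqs1).
\end{equation}

\section{Exact computation of moments}

The reductions in this section follow ideas found in \cite{Ye} and the work cited there: multiplication with linearly many wires, and \textsc{Ni}'s use of a Cauchy kernel to reach the M\"obius function. We give proofs in the form that we need.

\subsection{Counting integer solutions}

A \emph{network} is a finite bipartite multigraph with a function $T_v$ at each vertex $v$. This function takes one bit for each edge at $v$ and has values in $\mathbb Z/2^t\mathbb Z$. The \emph{value} of the network is the sum of $\prod_vT_v$ over all assignments of bits to the edges. The following theorem is due to OpenAI. We quote it in the form recorded in \cite[\S5.1, Oracle~2]{Ye}.

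\begin{theorem}\label{th:contraction}
Fix $C>0$. Consider a family of networks, each with a size parameter $s\geqs2$ and a description of $s^{O(1)}$ bits, from which the graph, $t$ and any value of any $T_v$ can be computed in time $s^{O(1)}$. Suppose that there are at most $Cs$ edges, that all degrees are at most $\lceil s^{9/10}\rceil$, and that $1\leqs t\leqs Cs$. Then the value of the network can be computed deterministically in time $\exp(O(s/\sqrt{\ln s}))$.
\end{theorem}

By a \emph{system} we mean a finite set of polynomial equations and inequalities, with integer coefficients, in some unknowns and some parameters.

\begin{prop}\label{prop:count}
Fix a system with unknowns $y_1,\dots,y_r$. Given $s\geqs2$ and integer parameters of absolute value less than $2^s$, the number of integer solutions with all $|y_i|<2^s$ can be computed in time $\exp(O(s/\sqrt{\ln s}))$.
\end{prop}

\begin{proof}
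Shift each unknown by $2^s$, write each parameter as a difference of nonnegative integers, and move all terms with a negative coefficient to the other side. A candidate solution is then tested by a bounded number of additions, multiplications and comparisons of nonnegative integers with $m=O(s)$ bits.

We perform this test with an acyclic circuit which has $O(m)$ wires, each carrying one bit from one gate to another. Each gate has $O(m^{2/3})$ input and output wires and is computable in polynomial time. For copying, addition and comparison, the usual circuits have $O(m)$ wires and gates of bounded size.

For multiplication, let $b=\lceil m^{1/3}\rceil\geqs2$ and write
$$u=P_u(2^b,2^{b^2}),\qquad P_u(y,z)=\sum_{0\leqs i,j<b}u_{ij}y^iz^j,\qquad 0\leqs u_{ij}<2^b .$$
The coefficients $w_{ij}$ of $P_uP_v$, where $0\leqs i,j\leqs2b-2$, are less than $b^22^{2b}\leqs2^{4b}$. Choose a prime between $2b$ and $4b$, and let $q$ be its least power above $2^{4b}$. Thus $q$ has $O(b)$ bits.

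Evaluate $P_u$ and $P_v$ modulo $q$ on the grid $\{0,\dots,2b-1\}^2$, first in $y$ and then in $z$. Each of these two stages uses $O(b)$ gates with $O(b^2)$ wires each. Multiply the values, using $4b^2$ gates with $O(b)$ wires each. Then interpolate in two stages, which is possible because $1,\dots,2b-1$ are units modulo $q$. This gives the integers $w_{ij}$ with $O(b^3)=O(m)$ wires in all. Finally,
$$uv=\sum_{i,j}w_{ij}2^{b(i+bj)} .$$
Since $i+4\leqs3b$, the terms with given values of $i\bmod4$ and $j\bmod3$ occupy disjoint sets of binary places. So it remains only to add twelve integers of $O(m)$ bits.

Now make each gate a vertex, with $T_v=1$ if its outputs are correct for its inputs and $T_v=0$ otherwise. Each bit of an unknown comes from a vertex of degree one with $T_v=1$. Further vertices of degree one fix the constant bits and require that the test succeeds. Subdividing each wire by a vertex which imposes equality makes the graph bipartite.

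A choice of the unknowns determines all the wires. Hence the value of this network is the number of solutions modulo $2^t$, and we take $t=r(s+1)+1$. The degrees are $O(s^{2/3})$, so Theorem~\ref{th:contraction} applies for large $s$. For bounded $s$ we enumerate the solutions.
\end{proof}

\subsection{Approximation of $\Lambda$}

From now on, $N=2^s\geqs16$.

\begin{lemma}\label{lem:Lambda}
There are two fixed systems with parameters $n,s,N$, whose numbers of solutions $U(n)$ and $V(n)$ satisfy
$$\Lambda_N(n):=\alpha U(n)-\beta V(n)=\Lambda(n)+O(N^{-4})\qquad(1\leqs n\leqs N).$$
All solutions have size $N^{O(1)}$. The rational numbers $\alpha,\beta$ depend only on $s$, have $O(s)$ bits, and are computable in time $s^{O(1)}$.
\end{lemma}

\begin{proof}
We approximate both factors in $\Lambda(n)=\sum_{dm=n}\mu(d)\ln m$. Put $D=N^6$ and
$$W(m)=\#\{(u,v):\ D<u\leqs mD,\ v\geqs1,\ uv\leqs D^3\}.$$
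For $m\leqs N$, both $D^{-3}W(m)$ and $\ln m$ are within $1/D$ of $\sum_{D<u\leqs mD}1/u$. Therefore
\begin{equation}\label{eq:log}
N^{-18}W(m)=\ln m+O(N^{-6}).
\end{equation}

For $a>0$ we have
$$\sum_{k\in\mathbb Z}\frac{a^2}{a^2+k^2}=\pi a\coth(\pi a)=\pi a+g(a),\qquad g(a)=\frac{2\pi a}{e^{2\pi a}-1}.$$
M\"obius inversion gives
\begin{equation}\label{eq:cauchy}
\sum_{\substack{k\in\mathbb Z\\ (k,d)=1}}\frac{s^2d^2}{s^2d^2+k^2}=\pi s\varphi(d)+\sum_{j\mid d}\mu(d/j)g(sj).
\end{equation}
Here $g(s)\geqs N^{-10}$ and $g(sj)/g(s)\leqs je^{-2\pi s(j-1)}$. So the last sum equals $g(s)(\mu(d)+O(N^{-9}))$. Define
$$Z(d)=\#\{(k,v):\ |k|\leqs N^{20},\ (k,d)=1,\ v\geqs1,\ v(s^2d^2+k^2)\leqs N^{40}s^2d^2\}.$$
For $d\leqs N$, the terms with $|k|>N^{20}$ contribute at most $2N^{-16}$ to \eqref{eq:cauchy}. Rounding the other terms down to multiples of $N^{-40}$ costs at most $3N^{-20}$. Hence
$$\mu(d)=\frac{N^{-40}}{g(s)}\,Z(d)-\frac{\pi s}{g(s)}\,\varphi(d)+O(N^{-6}).$$
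As $Z(d)\leqs3N^{60}$, this remains true when the two coefficients are replaced by multiples $\alpha',\beta'$ of $N^{-70}$ which lie within $N^{-70}$ of them. Such numbers are computable in time $s^{O(1)}$.

Take $\alpha=N^{-18}\alpha'$, $\beta=N^{-18}\beta'$ and
$$U(n)=\sum_{dm=n}Z(d)W(m),\qquad V(n)=\sum_{dm=n}\varphi(d)W(m).$$
With \eqref{eq:log}, the total error is $O(N\cdot sN^{-6})=O(N^{-4})$.

It remains to express coprimality by a system. The conditions $ky-1=dz$ and $0\leqs y<d$ have exactly one integer solution $(y,z)$ if $(k,d)=1$, and none otherwise. Since $\varphi(d)$ counts the $k\in[1,d]$ coprime to $d$, both $U(n)$ and $V(n)$ count the solutions of fixed systems.
\end{proof}

For integers $0\leqs n\leqs N$, put $f_N(n)=\sum_{1\leqs m\leqs n}\Lambda_N(m)-n$. This is a rational number, and
\begin{equation}\label{eq:fR}
f_N(n)=R(n)+O(N^{-3}).
\end{equation}
We fix $N_0\geqs16$ so that this error is at most $1/(10s)$ for $N\geqs N_0$.

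\begin{prop}\label{prop:moments}
Fix an integer $r\geqs1$. For integers $0\leqs a<b$ and $h\geqs0$ with $b-1+h\leqs N$, the sum
$$\sum_{a\leqs n<b}\bigl(f_N(n+h)-f_N(n)\bigr)^r$$
can be computed exactly in time $\LL(N)^{O(1)}$. So can each value of $f_N$.
\end{prop}

\begin{proof}
The summand is
$$\Bigl(\alpha\sum_{n<m\leqs n+h}U(m)-\beta\sum_{n<m\leqs n+h}V(m)-h\Bigr)^r .$$
Expand the power and sum over $n$. We obtain a bounded number of terms, each a known rational multiple of the number of solutions of a fixed system. The unknowns of that system are $n$, at most $r$ variables $m$, and a separate copy of the unknowns of Lemma~\ref{lem:Lambda} for each $m$. They all have $O(s)$ bits, so Proposition~\ref{prop:count} applies. The value $f_N(h)$ is the case $r=1$, $a=0$, $b=1$.
\end{proof}

\section{Two bounds from the zeros}

The two bounds of this section involve the same exponent $\Theta$. This is why Theorem~\ref{th:main} needs no hypothesis.

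\subsection{Mean square of the increments}

\begin{lemma}\label{lem:variance}
We have $R(x)\ll x^\Theta\ln^2(2x)$ for $x\geqs1$. For integers $1\leqs h\leqs N$,
$$\sum_{0\leqs n<N}\bigl(R(n+h)-R(n)\bigr)^2\ll hN^{2\Theta}\ln^4N .$$
\end{lemma}

\begin{proof}
For $Y\geqs2$ and $Y\leqs x\leqs3Y$, the explicit formula \cite[Ch.~17]{Davenport} gives
\begin{equation}\label{eq:explicit}
R(x)=-\sum_{|\Im\rho|\leqs Y}\frac{x^\rho}{\rho}+O(\ln^2Y).
\end{equation}
There are $O(\ln(|t|+2))$ zeros with $|\Im\rho-t|\leqs1$, and the first assertion follows. For coefficients $c_\rho$ supported on $|\Im\rho|\leqs Y$, the same count gives
\begin{equation}\label{eq:mean}
\begin{split}
\int_Y^{3Y}\Bigl|\sum_\rho c_\rho x^\rho\Bigr|^2dx
&\ll Y^{2\Theta+1}\sum_{\rho,\rho'}\frac{|c_\rho c_{\rho'}|}{1+|\Im\rho-\Im\rho'|}\\
&\ll Y^{2\Theta+1}\ln^2Y\sum_\rho|c_\rho|^2 .
\end{split}
\end{equation}

Since $h$ is an integer, the sum in the lemma equals $\int_0^N(R(x+h)-R(x))^2dx$. By the first assertion, the range $x\leqs2h$ contributes $O(h^{2\Theta+1}\ln^4N)$. Cover the rest by dyadic intervals $[Y,2Y]$ with $2h\leqs Y\leqs N$, and split the sum in \eqref{eq:explicit} at the height $T=Y/h$.

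For the zeros below this height, write $((x+h)^\rho-x^\rho)/\rho=\int_x^{x+h}t^{\rho-1}dt$. By the Cauchy--Schwarz inequality and \eqref{eq:mean}, they contribute
$$\ll\frac{h^2}{Y^2}\cdot Y^{2\Theta+1}\ln^2Y\cdot T\ln Y=hY^{2\Theta}\ln^3Y .$$
For the other zeros, apply \eqref{eq:mean} at $x$ and at $x+h$ separately. Since $\sum_{|\Im\rho|>T}|\rho|^{-2}\ll T^{-1}\ln Y$, we get the same bound. The error in \eqref{eq:explicit} contributes $O(Y\ln^4Y)$. Summing over $Y$ completes the proof.
\end{proof}

\subsection{Size of the maximum}

The next bound is classical. The kernel in its proof is of the kind used by \textsc{Pintz} \cite{Pintz}.

\begin{lemma}\label{lem:lower}
As $X\to\infty$, we have $\sup_{1\leqs x\leqs X}|R(x)|\geqs X^{\Theta-o(1)}$.
\end{lemma}

\begin{proof}
Fix $\delta\in(0,1)$ and a zero $\rho$ of multiplicity $m$ with $\Re\rho\geqs\frac12$. The function
$$G(w)=\frac{(w-1)\zeta(w)e^{w^2}}{(w-\rho)^m}$$
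is entire and decays rapidly in vertical strips, and $G(\rho)\neq0$. Moving the line of integration shows that
$$k(u)=\frac1{2\pi i}\int_{(2)}G(w)u^w\,dw\ll_j\min(u^j,u^{-j})\qquad\mbox{for every }j>0.$$
For $\Re w>1$,
$$F(w):=\int_1^\infty R(x)x^{-w-1}dx=-\frac{\zeta'(w)}{w\zeta(w)}-\frac1{w-1}.$$
The only singularity of $FG$ in $\Re w>0$ is a simple pole at $\rho$. The factor $\zeta(w)$ in $G$ cancels the denominator of $F$, so we may move the line to $\Re w=\frac14$. For $Y\geqs1$ this gives
$$\int_1^\infty R(x)k(Y/x)\frac{dx}x=\frac1{2\pi i}\int_{(2)}F(w)G(w)Y^w\,dw=-\frac{mG(\rho)}{\rho}Y^\rho+O(Y^{1/4}).$$
Take $Y=X^{1-\delta}$. As $R(x)\ll x$, the range $x>X$ contributes $O(1)$ on the left. Also $\int_0^\infty|k(u)|\,du/u$ is finite. Hence $\sup_{1\leqs x\leqs X}|R(x)|\gg X^{(1-\delta)\Re\rho}$ for large $X$. The lemma follows, since $\delta$ and $\rho$ are arbitrary.
\end{proof}

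\section{On the oscillation of $\psi(x)-x$}

\subsection{Subdivision of the range}

A \emph{block} is a set $I=\{a,\dots,a+2^j-1\}$ contained in $I_0=\{0,\dots,N-1\}$, where $2^j$ divides $a$. Its \emph{energy} is
$$Q(I)=\sum_{0\leqs i<j}2^{-i}\sum_{n:\ n,\,n+2^i\in I}\bigl(f_N(n+2^i)-f_N(n)\bigr)^2 .$$
By Proposition~\ref{prop:moments}, $Q(I)$ can be computed exactly in time $\LL(N)^{O(1)}$.

\begin{lemma}\label{lem:osc}
For $n,n'$ in a block $I$, we have $|f_N(n)-f_N(n')|\leqs\sqrt{sQ(I)}$.
\end{lemma}

\begin{proof}
Let $|I|=2^j$. For $0\leqs i\leqs j$, let $J_i$ be the block of size $2^i$ which contains $n$, and let $m_i$ be the mean of $f_N$ on $J_i$. If $J$ is the left half of $J_{i+1}$, then
\begin{align*}
|m_{i+1}-m_i|&=\frac12\Bigl|2^{-i}\sum_{l\in J}\bigl(f_N(l+2^i)-f_N(l)\bigr)\Bigr|\\
&\leqs\frac12\Bigl(2^{-i}\sum_{l\in J}\bigl(f_N(l+2^i)-f_N(l)\bigr)^2\Bigr)^{1/2}.
\end{align*}
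Sum over $i<j$ and apply the Cauchy--Schwarz inequality. This gives $|f_N(n)-m_j|\leqs\frac12\sqrt{jQ(I)}$. The mean $m_j$ does not depend on $n$, and $j\leqs s$.
\end{proof}

\begin{prop}\label{prop:partition}
Given $N$ and an integer $A\geqs1$, one can partition $I_0$ into
$$O\left(1+\frac{N^{2\Theta}\ln^7N}{A^2}\right)$$
blocks, on each of which $f_N$ varies by at most $A$. The number of energies to be computed obeys the same bound. The algorithm does not use the value of $\Theta$.
\end{prop}

\begin{proof}
Start with $I_0$. Keep a block $I$ if $sQ(I)\leqs A^2$, and otherwise replace it by its two halves. A block with one element has energy zero, so the process ends. By Lemma~\ref{lem:osc}, the blocks which are kept have the required property.

The energies of disjoint blocks are disjoint subsums of $Q(I_0)$. So, for each size, at most $sQ(I_0)/A^2$ blocks are halved. Therefore at most $1+2s^2Q(I_0)/A^2$ blocks are examined in all. By \eqref{eq:fR} and Lemma~\ref{lem:variance},
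$$Q(I_0)\ll\sum_{0\leqs i<s}2^{-i}\cdot2^iN^{2\Theta}s^4=N^{2\Theta}s^5 ,$$
which gives the stated bound.
\end{proof}

\subsection{Construction of tables}

\begin{prop}\label{prop:table}
Let $X\geqs16$ be an integer, and let $\eps=2^j\leqs X$ with $j\in\mathbb Z$. Put $\kappa=1+X^{\Theta-1/2}/\eps$. Then $\eps$-tables of $E_1,E_2,E_3$ on $[2,X]$ can be computed in time $(\kappa\LL(X))^{O(1)}$. The algorithm does not use the value of $\Theta$.
\end{prop}

\begin{proof}
Let $\ell=\lceil\ln X/\ln2\rceil$ and $\delta=\eps/(C\ell)$, where $C$ is a sufficiently large absolute integer.

\emph{Step 1.} We construct a step function $r$ such that
\begin{equation}\label{eq:r}
|R(x)-r(x)|\leqs\delta\sqrt x\qquad(1\leqs x\leqs X).
\end{equation}
Let $Y_0$ be the least power of $2$ which is at least $\max(N_0,16/\delta^2)$. Below $Y_0$, compute $\psi$ to within $\delta/2$ by a sieve, and cut each unit interval into $\lceil2/\delta\rceil$ equal parts. This takes time $(\kappa\ell)^{O(1)}$.

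Next, let $N$ run through the powers of $2$ with $2Y_0\leqs N\leqs2X$. Apply Proposition~\ref{prop:partition} with $A=\lfloor\delta\sqrt N/4\rfloor\geqs1$. For $N/2\leqs x<N$, put $r(x)=f_N(a)$, where $a$ is the first element of the block containing $\lfloor x\rfloor$. Since $\delta\sqrt x\geqs4$,
$$|R(x)-r(x)|\leqs A+2\leqs\tfrac14\delta\sqrt{2x}+\tfrac12\delta\sqrt x\leqs\delta\sqrt x .$$
Moreover $N^{2\Theta}/A^2\ll\kappa^2\ell^2$. So $r$ has $(\kappa\ell)^{O(1)}$ steps and is found in time $(\kappa\LL(X))^{O(1)}$.

\emph{Step 2.} For $2\leqs x\leqs X$, M\"obius inversion and partial summation give
\begin{align}
\theta(x)&=\sum_{k\leqs\ell}\mu(k)\psi(x^{1/k}),\label{eq:theta}\\
\pi(x)-\li(x)&=\frac{\theta(x)-x}{\ln x}+\int_2^x\frac{\theta(t)-t}{t\ln^2t}\,dt+\frac2{\ln2}-\li(2).\label{eq:pi}
\end{align}
Thus each $E_i$ is expressed in terms of $\psi$. Let $\widetilde E_i$ be the result of replacing $\psi(y)$ by $y+r(y)$ throughout. By \eqref{eq:r}, this changes $\theta(x)$ by at most $\ell\delta\sqrt x$. As $\int_2^xt^{-1/2}\ln^{-2}t\,dt\ll\sqrt x/\ln^2x$, we obtain $|E_i-\widetilde E_i|\ll\ell\delta$. This is at most $\eps/2$ when $C$ is large.

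\emph{Step 3.} From the steps of $r$ we can read off an integer $H\geqs1$ such that $|r(x)|\leqs H\sqrt x$ and $H\ll1+\sup|r(x)|/\sqrt x$. By \eqref{eq:r} and Lemma~\ref{lem:variance}, we have $H/\eps\ll\kappa\ell^2$.

The discontinuities of $\widetilde E_i$ lie among the $k$-th powers, $k\leqs\ell$, of the break points of $r$. Between these points, differentiation gives $x\widetilde E_i'(x)\ll\ell H$. Add rational break points until $\ln x$ varies by at most $\min(1,\eps/(C'\ell H))$ on each piece, where $C'$ is another large constant. There are then $(\kappa\ell)^{O(1)}$ pieces, and $\widetilde E_i$ varies by at most $\eps/4$ on each.

Evaluate $\widetilde E_i$ to within $\eps/4$ at the left end of each piece. For the integral in \eqref{eq:pi}, a Riemann sum in the variable $\ln t$ over the same pieces is enough: its error, after multiplication by $\ln x/\sqrt x$, is $O(\eps/C')$. These values form an $\eps$-table, and this step takes time $(\kappa\ell)^{O(1)}$.
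\end{proof}

\section{Applications to functions over primes}

\subsection{Estimates of $\psi$, $\theta$ and $\pi$ without RH}

\begin{theorem}\label{th:main}
Let $i\in\{1,2,3\}$, let $X\geqs16$ and $K\geqs1$ be integers, and put $S=\sup_{2\leqs x\leqs X}|E_i(x)|$. Given $X$ and $K$, one can compute a number $\eps\leqs S/K$ and an $\eps$-table of $E_i$ on $[2,X]$ in time $K^{O(1)}X^{o(1)}$.
\end{theorem}

\begin{proof}
We first show that
\begin{equation}\label{eq:S}
S\geqs X^{\Theta-1/2-o(1)} .
\end{equation}
If $\Theta=\frac12$, this follows from $S\geqs|E_i(2)|>0$. Suppose that $\Theta>\frac12$. For $i=1$, it follows from Lemma~\ref{lem:lower}. For $i=2$, note that $E_1-E_2$ is bounded. For $i=3$, use
$$\theta(x)-x=(\pi(x)-\li(x))\ln x-\int_2^x\frac{\pi(t)-\li(t)}t\,dt+O(1),$$
which gives $\sup_{[2,X]}|E_2|\ll1+\sup_{[2,X]}|E_3|$.

Apply Proposition~\ref{prop:table} with $\eps$ equal to the largest power of $2$ not exceeding $X$, and then repeatedly with $\eps$ halved. Let $S'$ be the largest absolute value in the current table, so that $|S'-S|\leqs\eps$. Stop as soon as $S'\geqs(K+1)\eps$. At that point $\eps\leqs S/K$.

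The stopping condition holds whenever $\eps\leqs S/(K+2)$. Hence every $\eps$ which is tried is at least $\min(X/2,\,S/(2K+4))$. By \eqref{eq:S}, there are $O(\ln(KX))$ trials, and $\kappa\leqs KX^{o(1)}$ in each of them.
\end{proof}

The proof gives no rate for the term $o(1)$ if RH is false. Under RH we obtain the explicit bound below.

\subsection{Sums and products over primes}

Let $\gamma$ be Euler's constant, and let $B=0.26149\ldots$ and $B'=-1.33258\ldots$ be the constants in the formulas of \textsc{Mertens}. Put
\begin{align*}
E_4(x)&=\sqrt x\,\ln x\,\Bigl(\sum_{p\leqs x}\frac1p-\ln_2x-B\Bigr),\\
E_5(x)&=\sqrt x\,\Bigl(\sum_{p\leqs x}\frac{\ln p}p-\ln x-B'\Bigr),\\
E_6(x)&=\sqrt x\,\Bigl(\prod_{p\leqs x}\frac p{p-1}-e^\gamma\ln x\Bigr).
\end{align*}

\begin{theorem}\label{th:RH}
Assume RH. Given integers $X\geqs16$ and $K\geqs1$, one can compute $(1/K)$-tables of $E_1,\dots,E_6$ on $[2,X]$ in time $(K\LL(X))^{O(1)}$.
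\end{theorem}

\begin{proof}
For $E_1,E_2,E_3$, this is Proposition~\ref{prop:table} with $\Theta=\frac12$. By (4.20) and (4.21) of \cite{RS},
\begin{align*}
E_4(x)&=E_2(x)-\sqrt x\,\ln x\int_x^\infty E_2(y)\frac{1+\ln y}{y^{3/2}\ln^2y}\,dy,\\
E_5(x)&=E_2(x)-\sqrt x\int_x^\infty E_2(y)\frac{dy}{y^{3/2}} .
\end{align*}
Let $X'=C(KX)^4$, with $C$ a large integer. By \eqref{eq:Sch}, the part of either integral beyond $X'$ is $O(X'^{-1/4})$. Omitting it changes $E_4(x)$ and $E_5(x)$ by $O(C^{-1/4}/K)$ for $x\leqs X$.

On $[2,X']$, replace $E_2$ by a $1/(CK)$-table. This causes a further error $O(1/(CK))$. By \eqref{eq:L}, the table is found in time $(K\LL(X))^{O(1)}$. The two resulting functions satisfy $x\widetilde E'(x)\ll\ln^2X'$ between break points. We convert them to tables as in Step~3 of the proof of Proposition~\ref{prop:table}.

For the product, recall that $B=\gamma+\sum_p(\ln(1-1/p)+1/p)$. Therefore
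$$\ln\prod_{p\leqs x}\frac p{p-1}=\ln_2x+\gamma+\frac{E_4(x)}{\sqrt x\,\ln x}+O\Bigl(\frac1x\Bigr).$$
Since $E_4(x)\ll\ln^2x$, we get $E_6(x)=e^\gamma E_4(x)+O(x^{-1/2}\ln^3x)$. For $x\geqs CK^3$ the last error is $O(C^{-1/3}/K)$, and a sufficiently accurate table of $E_4$ gives one of $E_6$. For $x<CK^3$ we compute the product directly.
\end{proof}

\subsection{Best constants for $\theta$}

The least admissible constant in \eqref{eq:eta} is
$$\eta_k(x_0)=\sup_{x\geqs x_0}|\theta(x)-x|\,\frac{\ln^kx}x .$$
Theorem~5.2 of \cite{Dusart} gives upper bounds for it at particular values of $k$ and $x_0$.

\begin{theorem}\label{th:eta}
Assume RH, and fix an integer $k\geqs0$. Given integers $x_0\geqs16$ and $K\geqs1$, one can compute $\eta_k(x_0)$ with relative error at most $1/K$ in time $(K\LL(x_0))^{O(1)}$.
\end{theorem}

\begin{proof}
Constants in this proof may depend on $k$. Put $w(x)=x^{-1/2}\ln^kx$. Then $\eta_k(x_0)=\sup_{x\geqs x_0}|E_2(x)|w(x)$, and $w(x)\ll w(x_0)$ for $x\geqs x_0$. We claim that
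\begin{equation}\label{eq:etalow}
\eta_k(x_0)\gg w(x_0).
\end{equation}

Under RH, $\sum_\rho|\rho(\rho+1)|^{-1}\leqs\sum_\rho|\rho|^{-2}=2+\gamma-\ln(4\pi)<0.05$. The integrated explicit formula then gives
$$\Bigl|\int_x^{2x}R(t)\,dt\Bigr|\leqs0.05\,(2^{3/2}+1)x^{3/2}+O(x).$$
By Proposition~3.1 of \cite{Dusart}, $\psi(t)-\theta(t)>0.9999\sqrt t$ for $t\geqs121$. Since $\int_x^{2x}\sqrt t\,dt=1.2189\ldots x^{3/2}$, we find that
$$\int_x^{2x}(t-\theta(t))\,dt\geqs x^{3/2}$$
for large $x$. So $|E_2(t)|\geqs0.8$ for some $t\in[x,2x]$. This proves \eqref{eq:etalow} for large $x_0$. It follows for the remaining $x_0$ because $\eta_k$ is nonincreasing.

Let $X=C(Kx_0)^4$. For $x\geqs X$, \eqref{eq:Sch} gives
$$|E_2(x)|w(x)\ll x^{-1/4}\ll C^{-1/4}w(x_0)/K .$$
By \eqref{eq:etalow}, these $x$ do not affect the supremum when $C$ is large. On $[x_0,X]$, replace $E_2$ by a $1/(CK)$-table. This changes the supremum by $O(w(x_0)/(CK))$, which is at most $\eta_k(x_0)/(2K)$ when $C$ is large. It remains to maximise $w$ on each step, which is elementary. The time bound follows from Theorem~\ref{th:RH} and \eqref{eq:L}.
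\end{proof}

\subsection{Intervals without primes}

Here the answer is exact.

\begin{theorem}\label{th:gaps}
There is an algorithm which, given integers $X\geqs16$ and $K\geqs1$, lists all pairs of consecutive primes $p<p'$ with
$$p\leqs X,\qquad p'-p\geqs\sqrt p/K .$$
Its output is correct unconditionally. Under RH it runs in time $(K\LL(X))^{O(1)}$.

In particular, under RH each of the following statements can be decided in time $\LL(X)^{O(1)}$:
\begin{itemize}
\item \textup{(Legendre)} $(n^2,(n+1)^2)$ contains a prime for every integer $1\leqs n\leqs\sqrt X$;
\item \textup{(Oppermann)} both $(n^2-n,n^2)$ and $(n^2,n^2+n)$ contain a prime for every integer $2\leqs n\leqs\sqrt X$;
\item \textup{(Andrica)} $\sqrt{p'}-\sqrt p<1$ for all consecutive primes $p<p'$ with $p\leqs X$.
\end{itemize}
\end{theorem}

\begin{proof}
We treat the primes $p\in[N/4,N/2)$ separately for each $N=2^s\leqs4X$. If $N<CK^3$, where $C\geqs N_0$ is a large constant, we use a sieve. Otherwise put $A=\lfloor\sqrt N/(8K)\rfloor$. When $C$ is large we have $3A>s^2+3$. Apply Proposition~\ref{prop:partition}.

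Suppose that $p'-p\geqs\sqrt p/K$, and let $h=\lfloor\sqrt p/K\rfloor-1$. Then $h\geqs4A-2$ and $p+h<N$, and $(p,p+h]$ contains no prime. As $h<\sqrt p$, this interval contains at most one $k$-th power for each $k\geqs2$. Hence $\psi(p+h)-\psi(p)\leqs s^2$. By \eqref{eq:fR},
$$f_N(p)-f_N(p+h)\geqs h-s^2-1\geqs4A-3-s^2>A .$$
So $p$ and $p+h$ lie in different blocks, and some block has its first element in $(p,p')$.

It is therefore enough to find, for the first element $a\geqs2$ of each block, the largest prime at most $a$ and the least prime above $a$. Both are below $2N$. Formula \eqref{eq:theta}, with $n+f_{2N}(n)$ in place of $\psi(n)$, gives $\theta$ to within $1/10$ at any integer up to $2N$. An increment of $\theta$ is either zero or at least $\ln2$. We can thus decide whether an interval contains a prime, and binary search finds the two primes with $O(s)$ such tests. Keep the pairs which satisfy the stated inequalities, and discard repetitions.

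Under RH there are $O(K^2\ln^7N)$ blocks for each $N$, which gives the time bound.

A failure of any of the three statements produces consecutive primes with $p\leqs X$ and $p'-p\geqs\sqrt p$. So we take $K=1$ and inspect each listed pair, using integer square roots.
\end{proof}

\begin{remark}
Let $\tau(c)$ be the infimum of the $x\in[2,X]$ with $E_3(x)>c$, and let $\widetilde\tau(c)$ be the corresponding number for a $(1/K)$-table, with $\inf\emptyset=+\infty$. Then
$$\tau(c-1/K)\leqs\widetilde\tau(c)\leqs\tau(c+1/K).$$
Our results locate crossings of \textsc{Skewes} type only in this sense. To find $\tau(c)$ exactly by subdivision, one would also have to bound how often $E_3$ comes close to $c$ without crossing it. We have no such bound.
\end{remark}

\end{document}
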